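# Phase transitions in the Mitsui model beyond the mean field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mitsui model with a transverse field $\Omega$ is studied on the lattice $\mathbb Z^d$, $d\ge2$, for interactions of large but finite range, without approximations. We prove that at every positive temperature each pure phase is close to a single global minimum of the mean field free energy. In the paraelectric region the Gibbs state is unique. Consequently, the first-order transitions of the mean field diagram are true discontinuities of the lattice model, and its Curie points separate regions of positive and exactly zero polarization. Two Curie points and a first-order transition within the ferroelectric phase are established analytically. The proof uses neither reflection positivity nor cluster expansions. The coexisting phases need not be related by symmetry, and the minima may be degenerate.

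## 1. Introduction

The Mitsui model [1], in its pseudospin form [2], describes two sublattices of dipoles in mirror-image asymmetric double wells. It is the standard explanation of the two Curie points of Rochelle salt. Reversing the pseudospins of one sublattice turns it into an Ising metamagnet in longitudinal and transverse fields.

Its most detailed phase diagram was obtained by Dublenych [3] in the mean field approximation. There are seven types of temperature behavior at $\Omega=0$ and fourteen at small $\Omega\ne0$. They include reentrant ordering and first-order transitions within the ferroelectric phase. Mean field results for metamagnets are given in references [4, 5].

Such predictions can fail on a lattice. Simulations of short-range metamagnets found no transition within the ordered phase [6, 7], and reference [7] suggested that a high coordination number may be needed for it. An exactly solvable decorated Mitsui model has only one transition [8]. Rigorous results for the classical nearest-neighbor antiferromagnet establish order in high dimensions [9] and in weak fields [10].

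For interactions of range $R$, mean field theory gives the free energy in the limit $R\to\infty$ [11]. This does not imply a transition at any finite $R$, as the case $d=1$ shows. At finite $R$, transitions have been proved for the symmetric Ising ferromagnet [12], at low temperatures [13], and for particular models by Pirogov–Sinai theory [14, 15]. They have also been proved for reflection positive interactions [16, 17]. Reference [17] notes that there is no such proof for general lattice systems without symmetry.

Here we show that the transitions of the mean field diagram at positive temperature persist at finite $R$, for general interaction profiles and arbitrary tunneling. We treat first $\Omega=0$ and then $\Omega\neq0$.

The main new step is a bound on the partition function of a possibly metastable phase in a region of arbitrary shape (section 3.4). It replaces the truncated contour models of reference [18]. It rests on standard entropy inequalities [19], used in a way akin to the thermal area law [20]. We also use the minimal section method [21] and a finite-size recursion of the kind known for monotone systems [22].

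## 2. Hamiltonian of the Mitsui model with finite-range interaction

Each unit cell $i\in\mathbb Z^d$ carries two pseudospins $1/2$, and

$$
H=-\frac12\sum_{ij}J_{ij}\left(S_i^{zA}S_j^{zA}+S_i^{zB}S_j^{zB}\right)-\sum_{ij}K_{ij}S_i^{zA}S_j^{zB}-\Delta\sum_i\left(S_i^{zA}-S_i^{zB}\right)-\Omega\sum_i\left(S_i^{xA}+S_i^{xB}\right).
\tag{2.1}
$$

We take $J_{ij}=Jw_J(i-j)$ and $K_{ij}=Kw_K(i-j)$, where $w_{J,K}(x)\propto\hat w_{J,K}(x/R)$ are normalized to unit sum and $R$ is an integer. The profiles $\hat w_J,\hat w_K$ are any even, nonnegative Lipschitz functions supported in $[-1,1]^d$ and positive at the origin.

The parameters are $\lambda=(J,K,\Delta,\Omega,\theta)$, with $J\ge0$, $K>0$, $\Omega\ge0$ and temperature $\theta>0$. The order parameters are $\xi=\eta_A+\eta_B$ and $\sigma=\eta_A-\eta_B$, where $\eta_\alpha$ is the average of $S^{z\alpha}_i$.

A *pure phase* is an extremal translation-invariant Gibbs state. For $\Omega\neq0$ this refers to the representation of section 4.1. Plus and minus boundary conditions give pure phases $\mu^\pm$, and all Gibbs states lie between them. They are exchanged by the mirror symmetry $(\eta_A,\eta_B)\to(-\eta_B,-\eta_A)$. The spontaneous polarization $\xi_R\ge0$ is the value of $\xi$ in $\mu^+$.

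Let us introduce the notation

$$
\bar J=\frac J{4\theta},\quad \bar K=\frac K{4\theta},\quad \bar\Delta=\frac\Delta{2\theta},\quad g=\frac\Omega{2\theta},\quad \varphi(h)=\ln\left(2\cosh\sqrt{h^2+g^2}\right).
$$

The Legendre transform $\varphi^*$ is even and continuous on $[-1,1]$, and its derivative diverges at $\pm1$. With $m_\alpha=2\eta_\alpha$, the mean field free energy divided by $\theta$ is

$$
\Phi_{\rm MF}=\varphi^*(m_A)+\varphi^*(m_B)-\bar\Delta(m_A-m_B)-\frac{\bar J}2(m_A^2+m_B^2)-\bar Km_Am_B .
\tag{2.2}
$$

Its stationary points satisfy the equilibrium conditions of reference [3],

$$
m_A=\varphi'(h_A+\bar\Delta),\quad m_B=\varphi'(h_B-\bar\Delta),\qquad h_A=\bar Jm_A+\bar Km_B,\quad h_B=\bar Jm_B+\bar Km_A .
\tag{2.3}
$$

The first equation gives $m_B$ as an analytic function of $m_A\in(-1,1)$. The second then asks for the zeros of an analytic function that diverges at $\pm1$. Hence there are finitely many solutions. Since $A$ and $B$ can be interchanged in this argument, different solutions differ in both components.

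Let $M(\lambda)=\{m^1,\dots,m^q\}$ be the set of global minima of (2.2). We call $\lambda$ *ferroelectric* if $\xi\ne0$ at all of them. We call it *paraelectric* if $q=1$, so that $m_B=-m_A$, and

$$
(\bar J+\bar K)\,\varphi''(h_A+\bar\Delta)<1 .
\tag{2.4}
$$

Equality in (2.4) is the equation of the second-order transition surface of reference [3].

**Theorem.** *Let $d\ge2$. For every $\lambda_0$ and $\varepsilon>0$ there are a neighborhood of $\lambda_0$ and a number $R_0$ such that the following holds for all $\lambda$ in this neighborhood and all $R\ge R_0$.*

*(a) If $\lambda_0$ is paraelectric, the Gibbs state is unique and $\xi_R=0$.*

*(b) In every pure phase, $(2\eta_A,2\eta_B)$ lies within $\varepsilon$ of one point of $M(\lambda_0)$.*

Part (b) excludes values between the minima on a neighborhood that does not shrink with $R$. This is what forces discontinuities.

## 3. $\Omega=0$ case

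### 3.1. Free energy and coarse-grained order parameters

Put $u=(i,\alpha)$ and $s_u=2S_i^{z\alpha}=\pm1$. The Gibbs weight is

$$
\exp\Big(\frac12\sum_{uv}W_{uv}\langle s_u,s_v\rangle\Big)\prod_u\nu_\alpha(ds_u).
\tag{3.1}
$$

Here $W=\bar Jw_J$ within a sublattice, $W=\bar Kw_K$ between sublattices, and $\nu_{A,B}(s)=e^{\pm\bar\Delta s}$. We write products as $\langle x,y\rangle$ and absolute values as $\|x\|$, because in section 4 the spins become functions.

Define, at $\lambda=\lambda_0$ and for $|m_\alpha|\le1$,

$$
\mathcal L_\alpha(h)=\ln\int e^{\langle h,s\rangle}d\nu_\alpha,\qquad I_\alpha(m)=\sup_{|h|\le h_*}\left[\langle h,m\rangle-\mathcal L_\alpha(h)\right],\qquad h_*=\bar J+\bar K+2,
$$

$$
\Phi(m_A,m_B)=\sum_\alpha\Big[I_\alpha(m_\alpha)-\frac{\bar J}2\|m_\alpha\|^2\Big]-\bar K\langle m_A,m_B\rangle .
$$

The cutoff $h_*$ makes $I_\alpha$ bounded and Lipschitz. At solutions of (2.3) we have $\Phi=\Phi_{\rm MF}$.

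Below, $o(1)$ refers to the limit $R\to\infty$, $\lambda\to\lambda_0$. Positive constants $C,c$ depend only on $d$, $\lambda_0$ and the profiles, unless another dependence is indicated. We use four properties of the spins.

- **(P1)** The minimum $\Phi_0$ of $\Phi$ is attained exactly on $M=M(\lambda_0)$. At distance at least $\epsilon$ from $M$, $\Phi-\Phi_0\ge c_\epsilon>0$.
- **(P2)** For the average $\bar s$ of $n$ spins, $\int e^{nI_\alpha(\bar s)}d\nu_\alpha^{\otimes n}\le e^{o(1)n}$ as $n\to\infty$, $\lambda\to\lambda_0$.
- **(P3)** The finite-volume states satisfy the FKG inequality and increase with the boundary condition.
- **(P4)** Let $G_\alpha(h)$ be the average of $\langle1,s\rangle$ for one spin in the field $h$. If $h\le h'$ are within $\epsilon$ of the constant $h_\alpha$, then $G_\alpha(h')-G_\alpha(h)\le[\varphi''(h_\alpha\pm\bar\Delta)+C\epsilon+o(1)]\langle1,h'-h\rangle$.

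They are elementary at $\Omega=0$ and are proved for all $\Omega\ge0$ in section 4.

Divide the lattice into *blocks* of side $R$, each with $N=R^d$ cells. Distances are taken in the maximum norm, so blocks that touch at a corner are adjacent. Only equal or adjacent blocks interact. Divide all blocks in the same way into rectangular *grains* with sides between $\sqrt R$ and $2\sqrt R$. Let $\bar s_{i\alpha}$ be the average of the $\alpha$-spins over the grain of $i$. The deviation of a block $b$ from $m^k$ is

$$
\rho_b^k=\frac1N\sum_{i\in b}\sum_\alpha\|\bar s_{i\alpha}-m^k_\alpha\|\le4 .
$$

For a finite set $V$ of blocks, let $|V|$ be their number and $\partial V$ the set of adjacent pairs $(b,b')$ with $b\in V$, $b'\notin V$. Put

$$
U_{bb'}=\sum_{u\in b,\,v\in b'}W_{uv}\langle s_u,s_v\rangle,\qquad U_V=\frac12\sum_{b,b'\in V}U_{bb'},\qquad U_{\partial V}=\sum_{\partial V}U_{bb'} .
$$

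We have $W\le C/N$, and $W$ varies by at most $CR^{-1/2}/N$ over a grain. Replacing $s$ by $\bar s$ therefore changes $U_{bb'}$ by at most $CNR^{-1/2}$, and

$$
|U_{bb'}(s)-U_{bb'}(m^k)|\le C_1N\left(\rho^k_b+\rho^k_{b'}+R^{-1/2}\right).
\tag{3.2}
$$

Let $p=\lim|Q|^{-1}\ln\int e^{U_Q}d\nu$, over growing cubes $Q$, be the exact pressure per block. The Gibbs variational inequality, with independent spins in the fields (2.3) of a minimum, gives

$$
\ln\int e^{U_V}d\nu\ge-N[\Phi_0+o(1)]|V|-CN|\partial V|,\qquad p\ge-N[\Phi_0+o(1)] .
\tag{3.3}
$$

For an upper bound in a set $D$ of blocks, put $n_i=\sum_\alpha\|\bar s_{i\alpha}\|^2$ and $f_i=\sum_\alpha I_\alpha(\bar s_{i\alpha})-\bar Jn_i/2$. Expanding the squares gives, at $\lambda_0$,

$$
\begin{aligned}
\sum_{u\in D}I_\alpha(\bar s_u)-U_D(\bar s)-\tfrac12U_{\partial D}(\bar s)
=\sum_{i\in D}\sum_j\Big\{&\tfrac12w_K(i-j)\big[\Phi(\bar s_{iA},\bar s_{jB})+\Phi(\bar s_{jA},\bar s_{iB})+f_i-f_j\big]\\
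&+\tfrac14\bar Jw_J(i-j)\Big[\sum_\alpha\|\bar s_{i\alpha}-\bar s_{j\alpha}\|^2+n_i-n_j\Big]\Big\}.
\end{aligned}
$$

The antisymmetric terms cancel for $j\in D$. For $j\notin D$ they are bounded by the deviations, since $f$ and $n$ are Lipschitz. Assign any index $l$ to each pair in $\partial D$. With (3.2) we obtain

$$
U_D(s)+\frac12\sum_{\partial D}U_{bb'}(m^l)\le\sum_{u\in D}I_\alpha(\bar s_u)-N[\Phi_0-o(1)]|D|-NE(D)+CN\sum_{\partial D}(\rho^l_b+\rho^l_{b'}),
\tag{3.4}
$$

where the excess free energy is

$$
E(D)=\frac1N\sum_{i,j\in D}w_K(i-j)\left[\Phi(\bar s_{iA},\bar s_{jB})-\Phi_0\right]\ge0 .
$$

Let us show that for every cube $P$ of blocks and every $\epsilon>0$,

$$
\min_k\sum_{b\in P}\rho_b^k\le2\epsilon|P|+C_\epsilon E(P)+CE(P)^{d/(d-1)} .
\tag{3.5}
$$

Give each spin the color $k$ for which $m^k_\alpha$ is nearest to $\bar s_{i\alpha}$. Different minima differ in both components, so by (P1) an $AB$ pair of different colors has $\Phi-\Phi_0\ge c$. Cut $P$ into a cubic array of boxes with sides comparable to $R$. Take them small enough that $w_K\ge c/N$ within a box and between neighboring boxes.

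In a box, let $a_l$ and $b_l$ be the fractions of $A$- and $B$-spins of color $l$. The fraction of mismatched pairs is $\chi=1-\sum_la_lb_l$. Give the box the color $k$ that maximizes $a_k$. Then $1-a_k\le\chi$ and $1-b_k\le q\chi$. If a neighboring box has color $k'\ne k$, the fraction of mismatched pairs between the two is at least $a_kb'_{k'}\ge1/q-\chi'$.

Thus at most $CNE$ spins differ in color from their box, and at most $CE$ pairs of neighboring boxes differ in color. In a cubic grid, a set $S$ occupying at most half of it has at least $c|S|^{(d-1)/d}$ boundary edges within the grid [23]. So all but $CE^{d/(d-1)}$ boxes have the same color. Finally, by (P1), at most $C_\epsilon NE$ spins are farther than $\epsilon$ from the value of their color. These three counts give (3.5).

### 3.2. Paraelectric phase

Let $\lambda_0$ be paraelectric, and fix a small $\epsilon$. By (3.5) for one block, $\rho_b>\epsilon$ implies $E(b)\ge2c'$ for some $c'=c'(\epsilon)>0$. Take a cube $Q$ of $\ell^d$ blocks, with $\ell$ fixed and so large that the boundary terms in (3.3) and (3.4) are small compared with $c'N|Q|$. These inequalities and (P2) give

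$$
\mu_Q^\pm(\rho_b>\epsilon\text{ for all }b\in Q)\le e^{-c'N|Q|}.
$$

Define $\rho_b^\uparrow$ and $\rho_b^\downarrow$ like $\rho_b$, using the positive and negative parts of $\bar s-m^1$. Then $\rho_b^{\uparrow},\rho_b^\downarrow\le\rho_b\le\rho_b^\uparrow+\rho_b^\downarrow$.

The events $\rho_b^\uparrow>\epsilon$ are increasing. By FKG, the product of their $\mu_Q^+$-probabilities is at most $e^{-c'N|Q|}$, so one of them has probability at most $e^{-c'N}$. The same holds for $\rho^\downarrow$ and $\mu_Q^-$. Translating $Q$ and using monotonicity in the boundary condition, we get

$$
\mu(\rho_b>2\epsilon)\le2e^{-c'N}.
\tag{3.6}
$$

This holds, with any boundary condition, in every volume containing all blocks within distance $\ell$ of $b$.

Let $\mu_r^\pm$ be the states in $\Lambda_r=[-r,r]^d$, and put

$$
\delta_u=\mu_r^+(\langle1,s_u\rangle)-\mu_r^-(\langle1,s_u\rangle),\qquad \Psi(r)=\max_\alpha\delta_{0\alpha}.
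$$

Couple the two states monotonically. The conditional average of $\langle1,s_u\rangle$ is $G_\alpha(h_u)$, where $h_u=\sum_{v\ne u}W_{uv}s_v$. Let $u$ be farther than $(\ell+2)R$ from the boundary. By (3.6), both fields are within $C\epsilon+o(1)$ of $h_\alpha$, except with probability $Ce^{-c'N}$. For small $\epsilon$, (P4) and (2.4) yield

$$
\delta_u\le(1-c)\max_{|v-u|\le R}\delta_v+Ce^{-c'N}.
$$

Iteration gives

$$
\Psi(R^2)\le Ce^{-cR}+Ce^{-c'N}.
\tag{3.7}
$$

It remains to pass from a small difference to zero. The conditional average $X$ of $\langle1,s_{0\alpha}\rangle$, given the spins outside $\Lambda_r$, varies in an interval of length at most $\Psi(r)$. It depends only on spins in $\Lambda_{r+R}$.

Interpolate linearly between two boundary conditions $s\le s'$ for $\Lambda_{r+R}$. The derivative of the average of $X$ is its covariance with the change of boundary energy. So this average changes by at most

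$$
C\Psi(r)\sum_{v\in\Lambda_{r+2R}\setminus\Lambda_{r+R}}\langle1,s'_v-s_v\rangle .
$$

Take $r\ge2R$ and draw $(s,s')$ from a monotone coupling of $\mu^-_{3r}$ and $\mu^+_{3r}$. Each term of the sum has average at most $\Psi(r)$, because $v+\Lambda_r\subset\Lambda_{3r}$. Hence

$$
\Psi(3r)\le C_2r^d\Psi(r)^2 .
$$

The quantity $x(r)=3^dC_2r^d\Psi(r)$ thus obeys $x(3r)\le x(r)^2$. By (3.7), $x(R^2)<1$ for large $R$, so $\Psi(r)\to0$. The ordered states $\mu^-\le\mu^+$ have equal one-spin averages and therefore coincide. This proves part (a).

### 3.3. Contours

Now let $\lambda_0$ be arbitrary. We choose, in this order, a small $\zeta>0$, a large multiple $L$ of 3, and then $R$ large and $\lambda$ close to $\lambda_0$.

Group the blocks into *superblocks* of $L^d$ blocks. A superblock has label $k$ if the sum of $\rho_b^k$ over it is at most $\zeta L^d$. For small $\zeta$ there is at most one such $k$. If there is none, the label is 0. A superblock is *regular of type $k\ge1$* if it and all adjacent superblocks have label $k$.

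*Contours* are the connected components of the set of irregular superblocks. The *hull* of a finite contour is its union with the finite components of its complement. Two hulls are either nested, or disjoint and nonadjacent. A contour of $n$ superblocks has a hull of at most $n^d$ superblocks. At most $C^n$ possible contours of this size contain a given superblock.

For $d\ge2$, the superblocks outside a hull and adjacent to it form a connected set. This is lemma 2 of reference [24], applied to our adjacency graph, whose cycles are generated by triangles. These superblocks are regular and therefore have a common type.

Suppose there are finitely many irregular superblocks. Call a family $\mathcal G$ of contours *closed* if, with each contour, it contains all contours surrounding it. Let $G$ be its union and $|G|$ the number of superblocks in it. The hulls of the remaining contours neither meet nor touch $G$. Any path avoiding $G$ can be diverted around the maximal remaining hulls.

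Hence, in each component of the complement of $G$, all superblocks outside the remaining hulls are regular of one type. We call it the type of the component. In particular, it is the type of those superblocks of the component that touch $G$.

Call a finite set $V$ of blocks *admissible* if it contains the central cube of side $L/3$ of every superblock it meets. The number $n_V$ of these superblocks then satisfies $n_VL^d\le3^d|V|$. Continue a configuration in $V$ by the constant $m^k$. Let $\mathcal X_k(V)$ be the set of configurations for which all blocks within distance $L/3$ of any hull belong to $V$. Put

$$
Z_k(V)=\int_{\mathcal X_k(V)}e^{\mathcal A_k(V)}d\nu,\qquad \mathcal A_k(V)=U_V(s)+\frac12U_{\partial V}(m^k)-C_1N\sum_{(b,b')\in\partial V}\rho_b^k .
$$

In the next two sections we prove that, for all admissible $V$ and all $k$,

$$
Z_k(V)\le2Y(V),\qquad Y(V)=\exp\left(p|V|+C_3\zeta N|\partial V|\right).
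\tag{3.8}
$$

The volume term contains the exact pressure, and the surface term is small.

### 3.4. Partition function of a single phase

Let $Z^<$ be the part of $Z_k(V)$ in which at most $\zeta n_V$ superblocks have a label other than $k$. In such configurations

$$
\sum_{b\in V}\rho_b^k\le\delta|V|,\qquad\delta=5\cdot3^d\zeta .
$$

Consider the auxiliary model with the additional weight $\exp(-z\sum_b\rho_b^k)$, $z\ge0$. Its pressure $p(z)$ is convex and continuous, and $p(0)=p$.

For large $R$, the event $\rho^k_b\le\delta/2$ has positive $\nu$-measure: it suffices to take spins $\pm1$ in suitable proportions in each grain. Hence $p(z)+z\delta\to\infty$ as $z\to\infty$. This function has a minimum at some $z_*\ge0$, and

$$
p(z_*)+z_*\delta\le p .
\tag{3.9}
$$

Take $z>z_*$ and a Gibbs state $\mu$ of the auxiliary model that is invariant under block translations. It exists because the interaction is bounded and of finite range [19]. Such states are tangent to the pressure [19], which means that $p(z_*)\ge p(z)+(z-z_*)\mu(\rho_b^k)$. By the choice of $z_*$,

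$$
\mu(\rho_b^k)\le\delta .
\tag{3.10}
$$

Let $S(V|T)$ be the entropy in $\mu$, relative to $\nu$, of the spins in $V$ conditioned on those in $T$. Order the blocks lexicographically and put $S_0=S(b\,|\{b'<b\})$. Conditioning decreases entropy, so the chain rule gives, for every finite $V$,

$$
S(V|V^c)\le|V|S_0\le S(V|\varnothing).
$$

Put $e_0=\mu\big(\frac12\sum_{b'}U_{bb'}-z\rho_b^k\big)$. The right inequality, together with the Gibbs variational inequality in large cubes, gives $S_0+e_0\le p(z)$.

Let $\Xi(s')$ be the auxiliary partition function in $V$ with boundary condition $s'$. The Gibbs property and the left inequality give

$$
\mu(\ln\Xi)=S(V|V^c)+|V|e_0+\tfrac12\mu(U_{\partial V})\le p(z)|V|+\tfrac12\mu(U_{\partial V}).
\tag{3.11}
$$

On the other hand, applying (3.2) to the boundary energy in $\Xi$ shows that, for every $s'$,

$$
\ln Z^<\le z\delta|V|+\ln\Xi(s')-\tfrac12U_{\partial V}(m^k)+C_1N\sum_{\partial V}\left[\rho_{b'}^k(s')+R^{-1/2}\right].
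$$

Average this over $s'$ with $\mu$. Using (3.11), and then (3.2) and (3.10), we find

$$
\ln Z^<\le[p(z)+z\delta]|V|+2C_1N(\delta+R^{-1/2})|\partial V| .
$$

Let $z\downarrow z_*$ and use (3.9). For $R^{-1/2}\le\delta$ we obtain

$$
Z^<\le Y(V),\qquad C_3=20\cdot3^dC_1 .
\tag{3.12}
$$

### 3.5. Cost of contours

We prove (3.8) by induction on $|V|$, starting from the empty set. Let $Z_k(V;\mathcal G)$ be the contribution of the configurations in which a given nonempty $\mathcal G$ is a closed family of contours. We first show that

$$
Z_k(V;\mathcal G)\le e^{-\kappa|G|}\,Y(V),\qquad\kappa=c\,\zeta^{(d-1)/d}NL^{d-1}.
\tag{3.13}
$$

*Excess free energy.* An irregular superblock either has label 0 or touches one with a different label. It therefore lies in a cube $P$ of $2^d$ superblocks that do not share a nonzero label. All of them are irregular, since they are mutually adjacent. For this cube the left side of (3.5) exceeds $\zeta L^d$. Taking $\epsilon=2^{-d-2}\zeta$ and then $L$ large, we get $E(P)\ge c\,\zeta^{(d-1)/d}L^{d-1}$, with $c$ independent of $\zeta$. These cubes have bounded overlap, so

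$$
E(G)\ge c\,\zeta^{(d-1)/d}L^{d-1}|G| .
\tag{3.14}
$$

*Choice of the cut.* Let $D_r$ be the set of blocks within distance $r$ of $G$, for $1\le r<L/3$. A pair in $\partial D_r$ lies in one component of the complement of $G$. We assign to it the type $l$ of that component.

At most $3^d|G|$ superblocks touch $G$, and in each of them $\sum_b\rho_b^l\le\zeta L^d$. Each block occurs in a bounded number of boundary pairs, all $r$ taken together. So for some $r$ the set $D=D_r$ satisfies

$$
\sum_{\partial D}\left(\rho_b^l+\rho_{b'}^l+\zeta\right)\le C\zeta L^{d-1}|G| .
\tag{3.15}
$$

*Factorization.* Let $V_l$ consist of the blocks of $V\setminus D$ that lie in components of type $l$. These sets are admissible, mutually nonadjacent and smaller than $V$. Only $V_k$ can touch $V^c$, and $D$ does not. Therefore $\sum_l|\partial V_l|=|\partial V|+|\partial D|$.

Continue the configuration in $V_l$ by $m^l$. The labels in components of type $l$ do not change, and neither do the labels of the superblocks of $G$ touching them. All superblocks outside these components become regular. The contours are thus exactly the remaining old contours in these components. Their hulls do not touch $G$, so their $L/3$-neighborhoods avoid $D$. Hence the restriction to $V_l$ belongs to $\mathcal X_l(V_l)$.

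By (3.2),

$$
\mathcal A_k(V)\le\sum_l\mathcal A_l(V_l)+U_D(s)+\frac12\sum_{\partial D}U_{bb'}(m^l)+2C_1N\sum_{\partial D}\left(\rho^l_b+\rho^l_{b'}+R^{-1/2}\right).
$$

Insert (3.4), (3.14), (3.15) and (3.3), and note that $|D|\le(3L)^d|G|$. For fixed $r$ and fixed types, integrate over $D$ using (P2), and over each $V_l$ using the induction hypothesis. There are at most $Lq^{3^d|G|}$ choices of $r$ and of the types. The result is

$$
\frac{Z_k(V;\mathcal G)}{Y(V)}\le2^qLq^{3^d|G|}\exp\left\{-\left[c\,\zeta^{(d-1)/d}-C\zeta-o(1)L\right]NL^{d-1}|G|\right\}.
$$

For small $\zeta$ the first term in the bracket dominates the second. Taking $R$ large and $\lambda$ close to $\lambda_0$ gives (3.13), uniformly in $V$.

*Completion of the induction.* Consider a configuration not counted in $Z^<$. More than $\zeta n_V$ superblocks lie in the hulls of its outermost contours. So for some $n$ it has at least

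$$
j_n=\left\lceil\zeta n_V2^{-n}n^{-d}\right\rceil
$$

outermost contours of size $n$. Select exactly $j_n$ of them. They form a closed family, and the number of possible families is at most

$$
(e\,n_VC^n/j_n)^{j_n}\le(C'/\zeta)^{nj_n}.
$$

By (3.12) and (3.13),

$$
Z_k(V)\le Y(V)\Big[1+\sum_{n\ge1}\left(C'e^{-\kappa}/\zeta\right)^{nj_n}\Big]\le2Y(V),
$$

since $\kappa\to\infty$ with $R$. Thus (3.8) and (3.13) hold for all admissible $V$.

### 3.6. Pure phases

Let $\mu$ be a pure phase and $Q$ a large cube of superblocks. Let $V$ be $Q$ with two more layers of superblocks. Every configuration with label 1 on these layers belongs to $\mathcal X_1(V)$. Imposing this condition and changing the boundary condition cost only surface terms. Hence, for any function $F\ge0$ of the spins in $Q$,

$$
\mu(F)\le e^{-p|V|+o(|V|)}\int_{\mathcal X_1(V)}F\,e^{\mathcal A_1(V)}d\nu ,
$$

where $o(|V|)$ refers to $Q\uparrow\mathbb Z^d$ at fixed $R$.

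Let $X_n$ count the superblocks of $Q$, farther than $n+1$ from its boundary, that belong to contours of diameter at least $n-1$. It depends only on the spins in $Q$. These contours form a closed family, and each has at least $n$ superblocks. Taking $F=e^{X_n}$ and summing (3.13) over families, with (3.8) for the empty one, gives

$$
\mu(e^{X_n})\le e^{n_V\pi_n+o(|V|)},\qquad\pi_n=\sum_{j\ge n}(Ce^{1-\kappa})^j .
$$

By Jensen's inequality and translation invariance, a given superblock belongs to a contour of diameter at least $n-1$ with probability at most $\pi_n$.

Almost surely, therefore, all contours are finite. A given superblock lies in some hull with probability at most $\pi_*=\sum_n(2n)^d\pi_n=o(1)$. By the Borel–Cantelli lemma, it lies in only finitely many hulls. Diverting a path around maximal hulls shows that any two superblocks outside all hulls have the same nonzero label.

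Two superblocks thus have the same nonzero label with probability at least $1-2\pi_*$, however far apart they are. In a pure phase distant events decorrelate, so

$$
\sum_{k\ge1}\mu(\text{label}=k)^2\ge1-2\pi_* .
$$

One label $k$ then has probability at least $1-2\pi_*$, and

$$
\sum_\alpha|2\eta_\alpha-m_\alpha^k|\le\mu(\rho_b^k)\le\zeta+8\pi_* .
$$

Since $\zeta$ can be arbitrarily small, part (b) follows.

## 4. $\Omega\ne0$ case

### 4.1. Imaginary time representation

Expansion in the transverse field gives the weight (3.1) again [25, 26]. A spin is now a periodic trajectory $s(\tau)=\pm1$, $0\le\tau\le1$. The scalar product and norm are those of $L^2[0,1]$, and inequalities such as $|h|\le h_*$ are pointwise. A trajectory with jumps at $\tau_1<\dots<\tau_n$, $n$ even, has the weight

$$
d\nu_{A,B}=g^ne^{\pm\bar\Delta\langle1,s\rangle}\,d\tau_1\cdots d\tau_n .
$$

For constant $h$, $\mathcal L_{A,B}(h)=\varphi(h\pm\bar\Delta)$. The average of $\langle1,s_{i\alpha}\rangle$ is $2\eta_\alpha$.

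The trajectories have norm one, and the constant ones have positive measure. Apart from these facts, section 3 used only (P1)–(P4), so it applies word for word once they are verified.

Property (P3) is standard [25]: the measure is a limit of classical ferromagnets with one extra dimension.

For (P4), the derivative of $G_\alpha$ with respect to $h(\tau)$ is the covariance of $\langle1,s\rangle$ and $s(\tau)$. For a constant field it does not depend on $\tau$, so it equals $\varphi''$. Changing the field by $v$ multiplies the probability density by a factor between $e^{-2\|v\|}$ and $e^{2\|v\|}$. The covariance thus changes by $O(\|v\|)$, uniformly in $\tau$. Integration from $h$ to $h'$ gives (P4).

### 4.2. Free energy and its minima

Let us prove (P1). Convexity and invariance under time shifts give the left inequality below. Hölder's inequality for traces gives the right one, first for step functions and then by continuity:

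$$
\varphi(\langle1,h\rangle\pm\bar\Delta)\le\mathcal L_{A,B}(h)\le\int_0^1\varphi(h(\tau)\pm\bar\Delta)\,d\tau .
$$

By the left inequality, constant fields suffice in the definition of $I_\alpha(m)$ when $m$ is constant. The right one then yields

$$
\Phi(m)\ge\int_0^1\Phi(m(\tau))\,d\tau .
\tag{4.1}
$$

In particular, the minimum is attained on constants.

Given $m$, put $h=\bar Jm_A+\bar Km_B$. Let $m'_A$ be the mean trajectory in the field $h$, and put $v=m_A-m'_A$. The variance of $\langle v,s\rangle$ never exceeds $\|v\|^2$. Using the trial field $h+v$, which obeys the cutoff, we get

$$
I_A(m_A)\ge\langle h,m_A\rangle-\mathcal L_A(h)+\tfrac12\|v\|^2,\qquad I_A(m'_A)=\langle h,m'_A\rangle-\mathcal L_A(h).
$$

It follows that

$$
\Phi(m_A,m_B)-\Phi(m'_A,m_B)\ge\tfrac12(1+\bar J)\|m_A-m'_A\|^2,
\tag{4.2}
$$

and likewise for $B$. Constant minimizers therefore solve (2.3). Since $\Phi=\Phi_{\rm MF}$ at all solutions of (2.3), the constant minimizers form exactly the set $M$.

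The mean trajectories $m'_\alpha$ are uniformly Lipschitz in $\tau$, because a jump occurs in an interval with probability at most $C$ times its length. By (4.2) and the Arzelà–Ascoli theorem, every minimizing sequence has a subsequence converging in $L^2$ to a continuous minimizer. By (4.1), its values lie in the finite set $M$, so it is constant. This proves (P1).

For (P2), note that the number of jumps has a finite exponential moment and that $I_\alpha$ is bounded. For a large constant $C_4$, configurations with more than $C_4n$ jumps in total contribute at most 1 to the integral.

In the other configurations, $\bar s$ has total variation at most $2C_4$ and so lies in a fixed compact subset of $L^2$. Cover this set by finitely many balls of radius $\epsilon$. For each ball there is a field $h$ such that, throughout the ball,

$$
I_\alpha(m)\le\langle h,m\rangle-\mathcal L_\alpha(h)+(2h_*+1)\epsilon .
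$$

The ball contributes at most $\exp\{n[(2h_*+1)\epsilon+o(1)]\}$, where $o(1)$ accounts for $\lambda\ne\lambda_0$. Since $\epsilon$ is arbitrary, (P2) follows. The theorem is proved.

## 5. Regions of existence of the ferroelectric phase

### 5.1. Sequences of phase transitions

Consider a compact continuous path in parameter space, for example a temperature interval. Suppose it has finitely many mean field transition points, all in its interior. Suppose also that on each interval between them either all points are paraelectric, or $M$ is a single mirror pair with $\xi=\pm\xi_{\rm MF}\ne0$. Then for every $\varepsilon>0$ and all large $R$ the following statements hold.

1. Outside the $\varepsilon$-neighborhoods of the transition points, $\xi_R=0$ on the paraelectric intervals. On the ferroelectric ones, $\xi_R>0$ and $|\xi_R-\xi_{\rm MF}|<\varepsilon$.
2. Within $\varepsilon$ of each jump of $\xi_{\rm MF}$ there is a point where $\xi_R$ is discontinuous.
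3. Suppose that at this jump $M$ contains only the two limiting solutions and their mirror images. Then the size of the discontinuity is within $\varepsilon$ of the mean field jump. If the two solutions have different $\sigma$, the exact free energy is not differentiable in $\Delta$ at that point.

Statement 1 follows from the theorem, the inequality $\xi_R\ge0$ and a finite covering.

For statement 2, apply part (b) at the transition point. On a fixed small interval around it, $\xi_R$ is confined to disjoint small neighborhoods of finitely many values. By statement 1, it lies in different neighborhoods at the two ends. So some point of the interval is a limit of points of two different kinds, and $\xi_R$ is discontinuous there.

Under the assumption of statement 3 there are only two such neighborhoods, which gives the size of the jump. The value of $-\sigma$ in $\mu^+$ is the slope of a tangent to the free energy, which is concave in $\Delta$ and continuous in $\lambda$. Both limiting values are therefore tangent slopes at the point of discontinuity. If they differ, the free energy has a kink.

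These statements transfer the sequences of transitions in regions I–XIV of reference [3] to the lattice model, including the sequences with four and five transitions. Those regions were determined partly numerically, and this application relies on that determination. The next two results use no numerical input.

### 5.2. Two Curie points

As in reference [3], put $a=(K-J)/(K+J)$, $\gamma=\Delta/(K+J)$ and $t=\theta/(K+J)$. Let $\Omega=0$ and $0\le a\le1$. A solution of (2.3) with $\xi=0$ satisfies

$$
\gamma=\frac a2\sigma+t\ln\frac{1+\sigma}{1-\sigma},
$$

and it is unique because the right side increases with $\sigma$. It is unstable when $\sigma^2<1-4t$. Hence the point is ferroelectric whenever $\gamma$ is below the known curve [3]

$$
\gamma_c(t)=\frac a2\tilde\sigma+t\ln\frac{1+\tilde\sigma}{1-\tilde\sigma},\qquad\tilde\sigma=\sqrt{1-4t}.
$$

For $t>1/4$ the map (2.3) is a contraction, and the point is paraelectric.

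Now let $\gamma>(1+a)/4$, that is, $\Delta>K/2$. The energy part of (2.2) is concave in each variable. Comparing the four corners shows that its only minimum is $m=(1,-1)$, so all global minima approach this corner as $t\to0$. Near it the local fields are close to $\pm(\Delta-K/2+J/2)\neq0$. The derivatives of the map (2.3) are then exponentially small, and the point is again paraelectric.

Therefore, if

$$
\frac{1+a}4<\gamma<\max_t\gamma_c(t),
\tag{5.1}
$$

there are temperatures $t_1<t_2<t_3$ such that

$$
\xi_R(t_1)=0,\qquad\xi_R(t_2)>0,\qquad\xi_R(t_3)=0
$$

for all large $R$. The theorem holds on neighborhoods, so this is also true for all sufficiently small $\Omega>0$. Since $\gamma_c(7/64)=3a/8+(7/64)\ln7$, the interval (5.1) is nonempty for every $a\in[0.3,1]$.

### 5.3. First-order transition within the ferroelectric phase

Fix any $J,\Omega,\theta$ with $\bar J\varphi''(0)>1$, that is,

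$$
J\tanh\frac\Omega{2\theta}>2\Omega\qquad(J>4\theta\ \text{ if }\ \Omega=0).
\tag{5.2}
$$

Put $\Delta=K/2+2\theta h$ with $|h|\le1$, and let $x_1=m_A$, $x_2=-m_B$. Then

$$
\Phi_{\rm MF}=\psi_h(x_1)+\psi_h(x_2)+\bar K(1-x_1)(1-x_2)-\bar K,\qquad\psi_h(x)=\varphi^*(x)-\frac{\bar J}2x^2-hx .
$$

Consider minima with $\xi=(x_1-x_2)/2\ge0$, and let $K\to\infty$. Comparison with the points $(1,x)$ shows that $x_1\to1$ and $\psi_h(x_2)-\min\psi_h\to0$, uniformly in $h$.

A minimum of $\psi_h$ is never at $\pm1$, where the derivative diverges. It is never at 0 either: stationarity would require $h=0$, and $\psi_0''(0)<0$ by (5.2). For $h\ne0$ it has the sign of $h$. By compactness, there is $c>0$ such that, for large $K$ and all $|h|\le1$,

$$
x_1>1-c/4,\qquad c\le|x_2|\le1-c,
$$

and $x_2$ has opposite signs at $h=\pm1$.

Fix such a $K$ and apply part (b) on a finite covering of the segment and at its two ends. For large $R$, $\xi_R$ is bounded away from zero on the whole segment $|\Delta-K/2|\le2\theta$. At the same time, $\eta_A$ stays close to $1/2$, while $\eta_B$ changes sign without approaching zero.

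Hence $\xi$ and $\sigma$ jump, and the free energy has a kink in $\Delta$, with nonzero polarization on both sides. In magnetic language, a finite-range metamagnet has a first-order transition between two antiferromagnetic phases in every dimension $d\ge2$. This is the transition that was not found at short range [6, 7].

## 6. Conclusions

For $d\ge2$, positive temperature and any transverse field, the Mitsui model with a large finite interaction range has the phase transitions predicted by the mean field approximation. Its polarization vanishes exactly in the paraelectric region, is close to the mean field value in the ferroelectric region, and jumps near each mean field jump. Two Curie points occur under condition (5.1). A first-order transition within the ferroelectric phase occurs under condition (5.2) when $K$ is large.

The proof gives no numerical value of $R_0$, and it does not cover nearest-neighbor interactions or $\theta=0$. It also leaves open the fine structure inside the windows around the mean field transitions, whose width tends to zero as $R\to\infty$. In particular, we have not proved that the second-order transitions remain continuous, or that tricritical points exist at finite $R$.
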